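# A one-page proof that OWA-Winner is NP-hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Skowron, Faliszewski and Lang proved that choosing an optimal committee is NP-hard for every family of nonincreasing, nonconstant OWA vectors, even with approval utilities. The weights may depend on the committee size. Their proof handles this with two different reductions, a case distinction, and dummy items and agents. We prove the full theorem by one direct reduction from three-dimensional matching, with no cases and no dummies. The same idea also gives hardness with Borda utilities, for the same families of weights.

## 1. The theorem and its known proofs

An *OWA family* $\alpha$ assigns to each committee size $K$ a vector $\alpha^{(K)}=(\alpha_1,\dots,\alpha_K)$ of nonnegative numbers. As in [1], the family is assumed to be computable in polynomial time. Vectors of different lengths need not be related.

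An instance of **$\alpha$-OWA-Winner** consists of a set of items, $n$ agents with nonnegative utilities $u_i(a)$ for the items, and a number $K$. A *committee* is a set $W$ of $K$ items. The task is to find a committee maximizing

$$
\operatorname{score}(W)=\sum_{i=1}^n\sum_{k=1}^K \alpha_k\cdot\bigl(\text{the $k$-th largest of the numbers } u_i(w),\ w\in W\bigr).
$$

Utilities are *approval-based* if they lie in $\{0,1\}$. In that case, if agent $i$ approves $t_i$ members of $W$, then

$$
\operatorname{score}(W)=\sum_{i=1}^n f(t_i),\qquad\text{where } f(t)=\alpha_1+\dots+\alpha_t .
$$

The main hardness theorem of [1] (Theorem 3 in the arXiv version) is the following.

> **Theorem 1 (Skowron, Faliszewski, Lang).** Suppose that $\alpha^{(K)}$ is nonincreasing and nonconstant for every $K\ge2$. Then $\alpha$-OWA-Winner is NP-hard, even for approval-based utilities.

Call $p$ a *drop* if $\alpha_p>\alpha_{p+1}$. The difficulty is that a drop can be anywhere in the vector, and can move whenever $K$ changes.

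**The original proof.** The authors of [1] first treat a drop at a fixed position, by reduction from vertex cover in cubic graphs (their Theorem 5). They then treat $(1,\dots,1,0)$ by a different reduction from vertex cover (their Theorem 6). For the general theorem they double the committee size and ask which half of the vector contains a drop. In each case they adapt the corresponding reduction, adding two sets of dummy items, along with dummy agents that force items into the committee. To my knowledge, this is the only previous proof of the full statement.

**Short proofs of special cases.** Aziz et al. [2] give a short reduction from independent set for Proportional Approval Voting, which uses the drop at position 1. Sornat, Vassilevska Williams and Xu [3, Section 5] use independent set in cubic graphs, with dummy candidates, to treat every nonconstant Thiele rule. In that setting all the vectors are prefixes of one fixed nonincreasing sequence, so there is a drop at a fixed position.

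These arguments do not give Theorem 1. Reaching a drop at $p$ with universally approved dummies uses up $p-1$ seats. For $(1,\dots,1,0)$, only two seats remain to encode the hard instance.

**What is new.** Section 2 proves Theorem 1 by one construction that treats all positions of the drop alike. Its first step, counting approvals when all items are equally popular, is a familiar idea; see [1, Theorem 5], [2], and the use of Jensen's inequality in [4, Section 3]. The new ingredient is the choice of agents: they are the cyclic shifts of two sets that differ in one element. Section 4 gives two extensions, which are not needed for Theorem 1.

## 2. The proof

Write $\mathbb Z_K$ for the integers modulo $K$. The only outside fact we use is that the following problem is NP-complete (Karp [5]).

> **Three-dimensional matching.** Given $K$ and a set of triples $T\subseteq\mathbb Z_K^3$, does $T$ contain a *perfect matching*, that is, $K$ triples in which every residue occurs exactly once in each of the three coordinates?

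We may assume $|T|\ge K\ge2$, since other instances are trivial.

**Construction.** The items are the triples in $T$, and the committee size is $K$. Choose $p\in\{1,\dots,K-1\}$ with $\alpha_p>\alpha_{p+1}$. There are $n=6K$ agents $(c,j,e)$, where $c\in\{1,2,3\}$, $j\in\mathbb Z_K$ and $e\in\{p,p+1\}$. Agent $(c,j,e)$ approves the triples whose $c$-th coordinate lies in

$$
\{j+1,\dots,j+p-1\}\cup\{j+e\}\subseteq\mathbb Z_K .
$$

This is a set of exactly $p$ residues; its first part is empty if $p=1$. The construction takes polynomial time. We show that

$$
\text{a committee } W \text{ has } \operatorname{score}(W)\ge nf(p)\quad\Longleftrightarrow\quad W\text{ is a perfect matching.}
$$

**Step 1: $W$ scores at least $nf(p)$ if and only if every agent approves exactly $p$ of its members.**

For each of the six pairs $(c,e)$, a given triple is approved for exactly $p$ values of $j$. Hence every committee satisfies $\sum_i t_i=6pK=np$.

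Choose $\lambda$ with $\alpha_p>\lambda>\alpha_{p+1}$, and put $g(t)=f(t)-\lambda t$ for $0\le t\le K$. The increment $g(t)-g(t-1)=\alpha_t-\lambda$ is positive for $t\le p$ and negative for $t>p$. So $p$ is the unique maximizer of $g$, and

$$
\operatorname{score}(W)=\sum_i g(t_i)+\lambda np\ \le\ ng(p)+\lambda np=nf(p),
$$

with equality if and only if $t_i=p$ for all $i$.

**Step 2: every agent approves exactly $p$ members of $W$ if and only if $W$ is a perfect matching.**

If $W$ is a perfect matching, each agent approves one member of $W$ for each of her $p$ residues.

Conversely, suppose every agent approves exactly $p$ members. Fix a coordinate $c$, and let $x_z$ be the number of triples in $W$ whose $c$-th coordinate is $z$. For each $j\in\mathbb Z_K$, the agents $(c,j,p)$ and $(c,j,p+1)$ give

$$
\begin{aligned}
(x_{j+1}+\dots+x_{j+p-1})+x_{j+p}&=p,\\
(x_{j+1}+\dots+x_{j+p-1})+x_{j+p+1}&=p.
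\end{aligned}
$$

Thus $x_{j+p}=x_{j+p+1}$ for every $j$, so the $K$ numbers $x_z$ are all equal. Their sum is $|W|=K$, so each is $1$. This holds in all three coordinates, and $W$ is a perfect matching.

Therefore the optimal score is at least $nf(p)$ if and only if $T$ contains a perfect matching. This proves Theorem 1. $\blacksquare$

## 3. Comparison with the original proof

| | Proof in [1] | Section 2 |
|---|---|---|
| Constructions | two, each then adapted to the general case | one |
| Cases for the position of the drop | two | no case distinction |
| Items | vertices and two sets of dummies | the input triples |
| Committee size | doubled and filled with dummies | unchanged |
| Argument that certain items must be selected | needed in both cases | not needed |

The saving comes from using the solution itself to bring each agent up to the drop. No seats are spent on dummies, so a late drop is no harder than an early one. The committee size never changes, so it does not matter how the weights vary with $K$.

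For a drop at a fixed position, the reductions in [1–3] also give ballots of bounded size. That property is not part of Theorem 1, and we do not claim it.

## 4. Two extensions

In Theorem 1 and in both results below, it suffices that the hypothesis hold for all sufficiently large $K$. Source instances with bounded $K$ can be solved by brute force.

### Weights that are not monotone

**Corollary 2.** *Suppose that, for every $K\ge2$, some initial segment of $\alpha^{(K)}$ has a strictly larger average than the whole vector. Then $\alpha$-OWA-Winner is NP-hard for approval-based utilities.*

*Proof.* Section 2 uses only one property of the weights: for some $\lambda$, the function $f(t)-\lambda t$ has a unique maximizer $p$, and $0<p<K$.

For $\lambda=f(K)/K$, this function vanishes at $0$ and $K$, and by hypothesis it is positive somewhere. Let $p$ be its smallest maximizer. Then $0<p<K$, and $p$ is computable in polynomial time. Increasing $\lambda$ slightly makes $p$ the unique maximizer. $\blacksquare$

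### Borda utilities

Utilities on $m$ items are *Borda-based* if each agent ranks the items and gives utility $m-r$ to the item in position $r$.

For these utilities, [1] proves hardness for $(1,\dots,1,0)$ by a separate, longer reduction (Theorem 7). It also treats a fixed number of ones followed by zeros (Proposition 8). It leaves more general families open, including arithmetic and geometric progressions (Table 1). Particular Borda-based families have been studied since, for example in [6], but I do not know of an earlier proof of the following general statement.

**Theorem 3.** *Under the hypothesis of Theorem 1, $\alpha$-OWA-Winner is NP-hard for Borda-based utilities.*

*Proof.* A *transversal* of a partition is a set that meets every block exactly once. Section 2 sought a common transversal of three partitions, one for each coordinate. Here we need blocks of equal size, so we start from a different problem.

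**Source problem.** In positive one-in-three satisfiability, we are given $K$ clauses, each a set of three variables. We ask whether some set of variables meets every clause exactly once. This problem is NP-complete [7; 8, problem LO4]. We may assume $K\ge2$.

Take as items the $3K$ pairs $(C,v)$, where $C$ is a clause and $v\in C$. The *base partition* groups the items by clause. For every variable $v$ and every two clauses $C,C'$ containing it, form another partition from the base partition by exchanging $(C,v)$ and $(C',v)$.

A transversal of the base partition is also a transversal of this new partition exactly when it contains both or neither of the exchanged items. So a common transversal of all the partitions exists if and only if the instance is satisfiable. Each partition has $K$ blocks of size three.

**Agents.** Choose a drop $p$. For each partition $(B_z)_{z\in\mathbb Z_K}$ and each $j\in\mathbb Z_K$, take two orders of the blocks. The first is

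$$
B_{j+1}\succ B_{j+2}\succ\dots\succ B_{j+K},
$$

and the second is the same order with its $p$-th and $(p+1)$-st blocks exchanged. Fix an order of the three items within each block. For each block order, create three agents, who rank the items within blocks by the three cyclic rotations of these fixed orders. Let $n$ be the total number of agents; it is polynomial in $K$.

**Counting.** Fix a partition and one of the two kinds of block order. As $j$ and the rotation vary, each item occupies each of the $3K$ positions exactly once. Hence, for every committee $W$, the $nK$ numbers $u_i(w)$ with $w\in W$ contain each of $0,\dots,3K-1$ exactly $n/3$ times.

For $1\le q\le K$, let $M_q$ be the sum of the $nq$ largest of these numbers. It does not depend on $W$. These are the numbers that are at least $3(K-q)$, or equivalently those for which $w$ lies in one of agent $i$'s first $q$ blocks. All the others are strictly smaller.

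Let $S_q(W)$ be the sum, over all agents, of the agent's $q$ largest utilities in $W$. It is a sum of $nq$ of the same numbers. So $S_q(W)\le M_q$, with equality if and only if every agent has exactly $q$ members of $W$ in her first $q$ blocks. Setting $\alpha_{K+1}=0$, we obtain

$$
\operatorname{score}(W)=\sum_{q=1}^K(\alpha_q-\alpha_{q+1})S_q(W)\ \le\ \sum_{q=1}^K(\alpha_q-\alpha_{q+1})M_q .
$$

The right-hand side is computable in polynomial time.

**Equality.** A common transversal has $S_q(W)=M_q$ for all $q$, so it attains the bound. Conversely, if $W$ attains the bound, then $S_p(W)=M_p$, because $\alpha_p>\alpha_{p+1}$. Comparing the two block orders as in Step 2 gives

$$
|W\cap B_{j+p}|=|W\cap B_{j+p+1}|
$$

for every partition and every $j$. Since $|W|=K$, every block contains exactly one member of $W$. Thus the bound is attained if and only if the instance is satisfiable. $\blacksquare$
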